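\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hint}{H_{\mathrm{int}}}

\begin{document}

\title{\textbf{A Complete and Universal Quantum Evolution Kernel for Node-Attributed Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a quantum evolution kernel on three-level neutral atoms that separates any two node-attributed atom registers that are not congruent. The kernel of Padovani, Di Pierro and Daffara encodes the attributes once and then drives the Rydberg transition. We show that it retains one number per node and circuit, and that no choice of encoding or of Rydberg pulses makes its excitation distribution complete. Alternating the two kinds of pulses removes this obstruction. For registers of at most $n$ atoms in two or three dimensions, with two auxiliary scalars appended to each node, $O(\log n)$ layers suffice, and only the mean number of Rydberg excitations has to be measured. In the plane, the auxiliary scalars can be dropped at polynomial depth. For $d$ attributes per node, the Wasserstein kernel built from $2n(d+3)+1$ random pulse sequences is almost surely complete and universal. The results concern exact probabilities under the full van der Waals interaction. We report no experiments.
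\end{abstract}

\section{Introduction}

A kernel method can only learn differences that its kernel detects. A graph kernel is called \emph{complete} if it separates all inequivalent inputs \cite{gaertner}, and \emph{universal} if it can approximate every continuous target function. Weisfeiler-Lehman (WL) kernels \cite{wl} are not complete. The underlying test fails on some three-dimensional point sets even when it is given all pairwise distances \cite{pozdnyakov,dellerose}.

Neutral-atom processors \cite{henriet} offer another way to compare graphs. The quantum evolution kernel (QEK) places one atom at each node, drives the array, and compares the distributions of a global observable \cite{henry,albrecht}. Node attributes have been added through local detunings \cite{djellabi} and, by Padovani, Di Pierro and Daffara \cite{padovani}, through Raman rotations between two hyperfine ground states. The latter work combines this three-level encoding with the Wasserstein distance. On small digit graphs it finds that the attributes improve accuracy, although the kernel stays behind the best classical baselines. It suggests repeated encodings as a next step.

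Whether kernels of this kind can be complete has remained unclear. Existing separation results rely on site-resolved data, on graph-dependent random initial states, or on large registers at each node \cite{djellabihenry,beasley,quic,mernyei}. For a global observable and a fixed product initial state, the closest statements are conjectures \cite{szegedy,beasley}.

\subsection{Contribution}

We give a complete kernel that uses one atom per node, the all-ground initial state, and the lasers and measurement of \cite{padovani}.
\begin{itemize}
\item We determine what a single Raman encoding retains, and give two six-atom registers that its excitation distribution never separates (Proposition~\ref{prop:single}).
\item We prove that $O(\log n)$ alternating layers make the mean excitation a complete invariant of attributed registers in $\R^3$, once two auxiliary scalars are appended to each node. For planar registers we also prove completeness without them (Theorem~\ref{thm:complete}). No genericity assumption is made on positions or attributes.
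\item We prove that $O(n(d+1))$ random sequences separate all registers simultaneously and give a universal kernel (Theorem~\ref{thm:universal}).
\end{itemize}
These are statements about expressive power. We claim no accuracy on any dataset and no computational speed-up.

\section{Method}

\subsection{Pulses and Evolution}

Each atom has ground states $\ket g,\ket h$ and a Rydberg state $\ket r$. Atoms $v\in V$ at distinct positions $p_v\in\R^3$ interact through
\[
\Hint=\sum_{u<v}J_{uv}\,\hat n_u\hat n_v,\qquad J_{uv}=\frac{C_6}{|p_u-p_v|^6}>0,\qquad \hat n_v=\ket r\!\bra r_v .
\]
We write $E_{st}=\sum_v\ket s\!\bra t_v$ for levels $s,t$, and $\hat N=E_{rr}$. A global Rydberg pulse adds $\frac\Omega2(E_{gr}+E_{rg})-\delta\hat N$ to the Hamiltonian. A local Raman pulse applies a rotation $R_X^v$ or $R_Y^v$ to the levels $g,h$ of atom $v$. These rotations commute with $\Hint$, so addressing the atoms during a time $\tau$ only adds a factor $e^{-i\tau\Hint}$.

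\subsection{Mapping Node-Feature Graphs to Neutral Atoms}

A \emph{register} is a family $G=(p_v,x_v)_{v\in V}$ with attributes $x_v\in\R^d$. We always translate it so that $\sum_vp_v=0$. As in \cite{padovani}, the edges and edge features of the encoded graph are functions of the interatomic distances.

Two registers are \emph{congruent} if an isometry maps one onto the other and preserves attributes. Congruent registers have the same dynamics up to relabelling, so congruence is the finest relation a kernel can test. They also encode isomorphic graphs. A kernel that separates non-congruent registers therefore separates non-isomorphic attributed unit-disk graphs, whichever layouts are chosen.

We use two choices for the vector $y_v$ given to the Raman laser:
\[
\text{plain: } y_v=x_v,\qquad\text{extended: } y_v=(x_v,\,|p_v|^2,\,\kappa_v),\quad \kappa_v=\sum_{u\ne v}J_{uv}.
\]
Put $\tilde y_v=(1,y_v)$. A \emph{layer} with parameters $(w,w',\tau,\Omega,\delta,t)$ is
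\begin{equation}\label{eq:layer}
U=e^{-it\left(\Hint+\frac\Omega2(E_{gr}+E_{rg})-\delta\hat N\right)}\;e^{-i\tau\Hint}\prod_{v}R_X^v(w\cdot\tilde y_v)\,R_Y^v(w'\cdot\tilde y_v).
\end{equation}
A sequence of $L$ layers has a parameter vector $\theta\in\R^q$, which is the same for all registers. It prepares $U_L\cdots U_1\ket0$, where $\ket0=\ket g^{\otimes V}$. The circuit of \cite{padovani} is essentially the case $L=1$.

\subsection{Distribution-based Quantum Kernel}

Let $P^G_\theta$ be the distribution of the excited fraction $\hat N/|V|$ in the final state, and let $f_G(\theta)$ be its mean. Given $\theta_1,\dots,\theta_M$, weights $\omega_k>0$ and $\gamma>0$, we use the product aggregation of \cite{padovani}:
\begin{equation}\label{eq:kernel}
K(G,G')=\exp\Big(-\gamma\sum_{k=1}^M\omega_k\,W_1\big(P^G_{\theta_k},P^{G'}_{\theta_k}\big)\Big).
\end{equation}
Here $W_1$ is the Wasserstein distance on $[0,1]$, which equals the $L^1$ distance between distribution functions. Correlation distributions are not needed.

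\section{Results}

\subsection{Limits of a Single Encoding}

\begin{proposition}\label{prop:single}
Prepare each atom in a state $\ket{\psi_v}\in\mathrm{span}(\ket g,\ket h)$ that depends only on $y_v$, and then apply any sequence of global Rydberg pulses. With $q_v=|\braket{g|\psi_v}|^2$, the law of the measured bit string is
\begin{equation}\label{eq:mixture}
\sum_{S\subseteq V}\ \prod_{v\in S}q_v\prod_{v\notin S}(1-q_v)\;Q_S ,
\end{equation}
where $Q_S$ is the law obtained from the atoms of $S$ alone, started in $\ket g^{\otimes S}$ and padded with zeros. Moreover:
\begin{enumerate}
\item[(i)] For the encoding $R_X(x_{v,1})R_Y(x_{v,2})\ket g$ of \cite{padovani}, exchanging the two features at any node changes neither the excitation nor the correlation distribution.
\item[(ii)] There are two non-congruent planar registers of six atoms whose excitation distributions agree for every such encoding and pulse sequence.
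\end{enumerate}
\end{proposition}

\begin{proof}
Each projector $\ket h\!\bra h_v$ commutes with the evolution and with the measurement. We may therefore measure these projectors first. Atoms found in $\ket h$ neither evolve nor interact, which gives \eqref{eq:mixture}. Claim (i) follows because $q_v=(1+\cos x_{v,1}\cos x_{v,2})/2$.

For (ii), place inner atoms at $e^{2\pi ij/3}$ and outer atoms at $2e^{i\pi/6}e^{2\pi ij/3}$, for $j=0,1,2$, in any unit of length. The only planar symmetries of this set are the three rotations. Give the outer atoms one common attribute. Give the inner atoms distinct attributes, in the order $(\xi_1,\xi_2,\xi_3)$ in $G$ and $(\xi_1,\xi_3,\xi_2)$ in $G'$. These registers are not congruent, and $|p_v|^2$ and $\kappa_v$ are constant on each triangle.

By \eqref{eq:mixture}, the excitation distribution is affine in each of the three inner values $q_v$. It is invariant under cyclic shifts of these values. A multi-affine function of three variables with this invariance is symmetric, so the two distributions agree.
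\end{proof}

\subsection{Completeness of Alternating Layers}

\begin{theorem}\label{thm:complete}
Let $G,G'$ be non-congruent registers with at most $n$ nodes.
\begin{enumerate}
\item[(a)] With the extended encoding and $L\ge350\log_2(2n)$, we have $f_G(\theta)\ne f_{G'}(\theta)$ for almost every $\theta$.
\item[(b)] Suppose both registers are planar. With the plain encoding and $L\ge Cn^2\log_2(2n)$, for an absolute constant $C$, we have $P^G_\theta(\{1\})\ne P^{G'}_\theta(\{1\})$ for almost every $\theta$.
\end{enumerate}
\end{theorem}

In particular, $\theta$ may be drawn from any open box of parameters that a device allows, with the interaction always on. For $d=0$, part (b) uses global pulses only.

Both statistics are real-analytic in $\theta$. If the conclusion fails, they agree for \emph{all} $\theta\in\R^q$. We assume this and deduce that $G$ and $G'$ are congruent. A \emph{gate} is one of
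\[
e^{-is\Hint},\qquad e^{-is(E_{gr}+E_{rg})},\qquad \prod_vR_X^v(w\cdot\tilde y_v),\qquad \prod_vR_Y^v(w\cdot\tilde y_v).
\]
Every gate is a layer or a limit of layers, and the identity is a layer. Hence the statistics agree for every product of at most $L$ gates. We call a quantity \emph{common} if it has the same value for $G$ and $G'$. All linear combinations below have common coefficients.

This subsection proves (a). The levels $r$ and $h$ will mark two anchor nodes while a third excitation visits the others. The difficulty is that a pulse meant to remove the visitor may remove an anchor instead.

Let $\ket{A;B}$ be the basis state with $A$ in level $r$, $B$ in level $h$, and all other atoms in level $g$. For a \emph{label} $\lambda=(y,\alpha,\beta)$, define
\[
r^+_\lambda\ket{A;B}=\sum_v\ket{A\cup\{v\};B},\qquad h^+_\lambda\ket{A;B}=\sum_v\ket{A;B\cup\{v\}}.
\]
Both sums run over the nodes $v\notin A\cup B$ with
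\[
y_v=y,\qquad \sum_{u\in A}J_{uv}=\alpha,\qquad \sum_{u\in B}J_{uv}=\beta .
\]
The adjoints $r^-_\lambda,h^-_\lambda$ are \emph{lowering} operators. We call all four operators \emph{moves}.

\begin{lemma}\label{lem:moves}
Let $T_1,\dots,T_j$ be moves with $29j\le L$. Suppose that $T_j=r^-_{(y,0,0)}$ and that no other lowering move in the list has $\alpha=\beta=0$. Then $\bra0T_j\cdots T_1\ket0/|V|$ is common.
\end{lemma}

\begin{proof}
Let $H_g$ and $H_h$ be $\Hint$ with the level $r$ replaced by $g$ and by $h$. Conjugation by $\pi$-pulses gives $e^{-is'H_g}$ with three gates and $e^{-isH_h}$ with five. The rotation $\prod_vR_Z^v(w\cdot\tilde y_v)$ takes three gates. Let $D$ be the product of these diagonal unitaries, and let $X=E_{gh}+E_{hg}$.

In $DXD^\dagger$, the matrix element that takes $v$ from $g$ to $h$, with label $(y_v,\alpha,\beta)$, equals
\[
\exp i\big[w\cdot\tilde y_v-s\beta+s'(\kappa_v-\alpha-\beta)\big].
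\]
The reverse element is its complex conjugate. Since $\kappa_v$ is a coordinate of $y_v$, the frequency vector $\pm(1,y_v,-\beta,\kappa_v-\alpha-\beta)$ determines both the direction of the transition and its label.

Only finitely many frequency vectors occur in $G$ and $G'$, and distinct exponentials are linearly independent. A linear combination over values of $(w,s,s')$ therefore isolates $h^+_\lambda$ or $h^-_\lambda$. Three more $\pi$-pulses exchange $h$ and $r$, and turn $h^\pm_{(y,\beta,\alpha)}$ into $r^\pm_{(y,\alpha,\beta)}$ up to a fixed phase. Thus every move is a linear combination of operators $SXS^\dagger$, where $S$ has at most $14$ gates.

The commutator with $SXS^\dagger$ is, up to a factor $i$, the derivative at $u=0$ of conjugation by $Se^{-iuX}S^\dagger$. This circuit has at most $29$ gates. Differentiating $f_G=f_{G'}$ once for each move shows that
\begin{equation}\label{eq:nested}
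\frac1{|V|}\operatorname{tr}\Big(\hat N\,\big[T_j,[\,\dots,[T_1,\ket0\!\bra0]\dots]\big]\Big)
\end{equation}
is common. For $i<j$ we have $\bra0T_i=0$, so the inner commutators give $\ket\chi\!\bra0$ with $\ket\chi=T_{j-1}\cdots T_1\ket0$. Finally, $\bra0\hat N=0$ and $\bra0T_j\hat N=\bra0T_j$. Hence \eqref{eq:nested} equals $-\bra0T_j\ket\chi/|V|$.
\end{proof}

The logarithmic depth comes from the following halving argument.

\begin{lemma}\label{lem:halving}
Let $Z,Z'$ be multisets of vectors in $\{0,1,2\}^I$, of total size at most $s$. If $\sum_{z\in Z}\phi(z)=\sum_{z\in Z'}\phi(z)$ for every monomial $\phi$ of degree at most $2\log_2s$, then $Z=Z'$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of vectors whose multiplicities in $Z$ and $Z'$ differ, and suppose that $Y$ is not empty. While two or more vectors of $Y$ remain, choose a coordinate that is not constant on them, and keep those with its least frequent occurring value. Each step keeps at least one vector and at most half of them.

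Thus at most $\log_2s$ conditions of the form $z_i=c$ single out one $z^*\in Y$. The indicator of each condition is a quadratic polynomial on $\{0,1,2\}$. Summing the product of these indicators over $Z$ and over $Z'$ shows that $z^*$ has equal multiplicities, a contradiction.
\end{proof}

The \emph{type} of an ordered pair or triple of distinct nodes is the list of their vectors $y$ and their mutual couplings. The \emph{profile} of a pair $(a,b)$ is
\[
m_{ab}(y,\alpha,\beta)=\#\{v\ne a,b:\ y_v=y,\ J_{va}=\alpha,\ J_{vb}=\beta\},\qquad\alpha,\beta>0 .
\]
We only consider the finitely many labels that occur in $G$ or $G'$.

\begin{lemma}\label{lem:profiles}
The size $|V|$ and the counts $c(y)=\#\{v:y_v=y\}$ are common. Fix a type of triples for which all entries of $m_{ab}$ and $m_{ac}$ are at most $2$ in both registers. Then each triple $(a,b,c)$ of this type in $G$ is matched by a triple of the same type in $G'$ with the same two profiles. The same holds for pairs $(a,b)$ and the single profile $m_{ab}$.
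\end{lemma}

\begin{proof}
For a pair type $\sigma=(y_1,y_2,\ell)$, put $I_\sigma=h^+_{(y_2,\ell,0)}r^+_{(y_1,0,0)}$. Then $I_\sigma\ket0=\sum\ket{a;b}$, summed over the pairs of type $\sigma$. By Lemma~\ref{lem:moves},
\[
\frac1{|V|}\sum_\sigma\bra0I_\sigma^\dagger I_\sigma\ket0=|V|-1
\]
is common. So is $c(y)=\bra0r^-_{(y,0,0)}r^+_{(y,0,0)}\ket0$.

\emph{Reading a profile.} For each $\lambda=(y,\alpha,\beta)$ we construct an operator $\hat m_\sigma(\lambda)$ such that
\[
\hat m_\sigma(\lambda)\ket{a;b}=m_{ab}(\lambda)\ket{a;b}\qquad\text{for all pairs of type }\sigma .
\]
\begin{itemize}
\item If $\alpha\ne\ell$, take $h^-_\lambda h^+_\lambda$. The first move adds a node $v$ counted by $m_{ab}(\lambda)$. The second can remove $v$, but not $b$, because $J_{ba}=\ell\ne\alpha$.
\item If $\alpha=\ell\ne\beta$, take $r^-_\lambda r^+_\lambda$. Now $a$ cannot be removed, because $J_{ab}\ne\beta$.
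\item If $\alpha=\beta=\ell$, take
\[
c(y)-[y=y_1]-[y=y_2]-\sum_{(\alpha',\beta')\ne(\ell,\ell)}\hat m_\sigma(y,\alpha',\beta'),
\]
where square brackets denote indicators.
\end{itemize}

\emph{Changing an anchor.} Let the triple type be $(y_a,y_b,y_c,J_{ab},J_{ac},J_{bc})=(y_1,y_2,y_3,\ell,\ell',\beta)$, and put $\sigma'=(y_1,y_3,\ell')$. Define
\[
T=h^-_{(y_2,\ell,\beta)}\,h^+_{(y_3,\ell',\beta)}-[\sigma=\sigma']\;\hat m_\sigma(y_3,\ell',\beta).
\]
Acting on $\ket{a;b}$, the raising move adds any $c$ that completes a triple of the given type. The lowering move can always remove $b$. It can also remove $c$ exactly when $\sigma=\sigma'$, and the second term cancels this contribution. Hence $T\ket{a;b}=\sum_c\ket{a;c}$.

\emph{Comparing moments.} For monomials $\phi,\psi$ we obtain
\[
\bra0I_{\sigma'}^\dagger\,\psi(\hat m_{\sigma'})\,T\,\phi(\hat m_\sigma)\,I_\sigma\ket0=\sum_{(a,b,c)}\phi(m_{ab})\,\psi(m_{ac}),
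\]
summed over the triples of the given type. The left side is a linear combination of words of at most $6+2(\deg\phi+\deg\psi)$ moves. In each word, only the last lowering move has $\alpha=\beta=0$.

If $\deg\phi+\deg\psi\le2\log_2(2n^3)$, there are at most $10+12\log_2n$ moves, and $29(10+12\log_2n)\le L$. By Lemma~\ref{lem:moves} these moments are common. Lemma~\ref{lem:halving}, with $s=2n^3$, completes the proof. For pairs, take $\sigma'=\sigma$ and omit $T$ and $\psi$.
\end{proof}

The geometric step is the empty-cone argument of Delle Rose et al.\ \cite{dellerose}, which we use in the following form.

\begin{lemma}\label{lem:mirrors}
Consider a wedge of opening $\varphi\in(0,\pi)$ in $\R^3$. Suppose that $\nu:\R^3\to\R$ vanishes in its interior and is odd under the reflections in both of its bounding planes. Then $\nu=0$.
\end{lemma}

\begin{proof}
Oddness makes $\nu$ vanish on both planes, and makes its zero set invariant under both reflections. The zero set thus contains a closed wedge of opening $2\varphi$. It is also invariant under the rotation by $2\varphi$ about the edge of this wedge, so it is all of $\R^3$.
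\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}(a)]
For one node, the counts $c(y)$ suffice. Otherwise, let the \emph{rank} of a register be the dimension of the span of its positions. For rank $3$, let $\varphi(G)$ be the least angle between the half-planes bounded by $\R p_a$ that contain $p_b$ and $p_c$, over all linearly independent triples. Exchanging the registers if necessary, assume that $G$ has the larger rank, and that $\varphi(G)\le\varphi(G')$ if both ranks are $3$.

A type fixes norms and mutual distances, hence the Gram matrix of the positions. Likewise, for a pair $(a,b)$, the label of a node $v$ fixes $|p_v|$, $p_v\cdot p_a$ and $p_v\cdot p_b$.

Suppose first that $G$ has rank at most $2$. Choose $a\ne b$ whose positions span the same space as all positions of $G$. Every pair of this type then has the same spanning property in its own register. A label thus determines a position, and profile entries are at most $1$. Lemma~\ref{lem:profiles} gives a pair in $G'$ with the same type and profile. An orthogonal map that aligns the two pairs is a congruence.

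Now suppose that $G$ has rank $3$, and let $(a,b,c)$ attain $\varphi(G)$. Let $\rho_b$ and $\rho_c$ be the reflections in $\mathrm{span}(p_a,p_b)$ and $\mathrm{span}(p_a,p_c)$. A label for $(a,b)$ fixes a position up to $\rho_b$, and similarly for $(a,c)$. So profile entries are at most $2$ for all triples of this type. Lemma~\ref{lem:profiles} gives a matching triple in $G'$. Apply an orthogonal map to $G'$ so that the two triples coincide.

For an attribute $x$, define
\[
\nu_x(p)=[\,G\text{ has a node }(p,x)\,]-[\,G'\text{ has a node }(p,x)\,].
\]
This function vanishes at the three anchors. Summing the equal profiles $m_{ab}$ over the coordinate $\kappa$ shows that both registers have equally many nodes of attribute $x$ in each set $\{p,\rho_bp\}$. Hence $\nu_x$ is odd under $\rho_b$, and in the same way under $\rho_c$.

Neither register has a node $v$ in the open wedge $\{sp_a+tp_b+up_c:\ s\in\R,\ t,u>0\}$, since the triple $(a,b,v)$ would have an angle smaller than $\varphi(G)$. Lemma~\ref{lem:mirrors} gives $\nu_x=0$ for every $x$. The registers are congruent.
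\end{proof}

\subsection{Planar Registers Without Auxiliary Features}

In the plane one anchor at a time is enough. This frees the level $r$, which we use to compute $|p_v|^2$ within the evolution.

\begin{proof}[Proof of Theorem~\ref{thm:complete}(b)]
For the single gate $e^{-is(E_{gr}+E_{rg})}$ the statistic is $\sin^{2|V|}s$, so $|V|$ is common.

\emph{Step 1: amplitudes are common.} For a product $U$ of at most $L-8$ gates, put
\[
A_G(U;\chi,\chi')=\bra\chi^{\otimes V}U\ket{\chi'}^{\otimes V},\qquad\chi,\chi'\in\mathbb C^3 .
\]
One Rydberg gate and three Raman gates take $\ket g$, or $\ket r$, to any unit vector up to a phase. Therefore $|A_G|=|A_{G'}|$. Both amplitudes are polynomials in $(\bar\chi,\chi')$, so they differ by a phase that depends only on $U$.

We show that $A_G=A_{G'}$ by induction on the number of gates, the case of no gates being clear. Write $U=U'S$, where $S$ is the first gate. This gate fixes $\ket{\chi_0}^{\otimes V}$ for $\chi_0=h$ or $\chi_0=r$. Thus
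\[
A_G(U;\chi_0,\chi_0)=A_G(U';\chi_0,\chi_0)=A_{G'}(U';\chi_0,\chi_0)=A_{G'}(U;\chi_0,\chi_0).
\]
This number is nonzero when all gate parameters are small, so the phase is then $1$. Analyticity extends the equality to all parameters.

Say that an operator has \emph{cost} $j$ if it is a linear combination of products of at most $j$ gates. Its expectation in $\ket0$ is common whenever $j\le L-8$. Functions of $\Hint$, $H_h$ and $X$ have cost $O(1)$, since these operators have finite spectra. Conjugating $X$ by $R_Z$ rotations, as in Lemma~\ref{lem:moves}, shows that
\[
E^x_{st}=\sum_{v:\,x_v=x}\ket s\!\bra t_v,\qquad st\in\{hg,gh,rg,gr\},
\]
also has cost $O(1)$. These operators already show that the attribute counts are common, which settles the case $|V|=1$.

\emph{Step 2: reading norms.} Write $\ket B=\ket{\emptyset;B}$. The operator $E^x_{gr}E^{x'}_{gr}\,\phi(\Hint)\,E^{x'}_{rg}E^x_{rg}$ multiplies $\ket B$ by the sum of $\phi(J_{uv})$ over the unordered pairs outside $B$ with attributes $\{x,x'\}$. There is an extra factor $4$ when $x=x'$. Its eigenvalue on $\ket0$ is common.

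Subtracting from that eigenvalue and taking linear combinations, we obtain, at cost $O(1)$, the operators
\[
\Delta_\phi\ket B=\sum_{\{u,v\}\cap B\ne\emptyset}\phi(\{x_u,x_v\},J_{uv})\,\ket B
\]
for arbitrary $\phi$. Let $\Delta$ be the one with $\phi=(C_6/J)^{1/3}$, the squared distance. The number $\Sigma=\sum_v|p_v|^2$ is common, because $\sum_{u<v}|p_u-p_v|^2=|V|\Sigma$. The eigenvalues of $\Delta$ on $\ket{\{a\}}$ and $\ket{\{a,v\}}$ are
\[
|V|\,|p_a|^2+\Sigma\qquad\text{and}\qquad|V|\,(|p_a|^2+|p_v|^2)+2\Sigma-|p_a-p_v|^2 .
\]
At most $2n^2$ such values occur in the two registers. Using polynomials in $\Delta$ and functions of $H_h$, we can therefore, at cost $O(n^2)$, project one-node states onto a given $|p_a|^2$, and two-node states onto given $J_{av}$ and $|p_a|^2+|p_v|^2$.

\emph{Step 3: reading profiles.} Put $z_v=(x_v,|p_v|^2)$ and
\[
m_a(z',\ell)=\#\{v\ne a:\ z_v=z',\ J_{av}=\ell\}.
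\]
Start from $\ket{\{a\}}$ with $z_a=z=(x,\varrho)$, and fix $z'=(x',\varrho')$ and $\ell$. Apply $E^{x'}_{hg}$, then project onto coupling $\ell$ and squared-norm sum $\varrho+\varrho'$. The result is $\sum_v\ket{\{a,v\}}$, summed over the nodes counted by $m_a(z',\ell)$.

If $z'\ne z$, applying $E^{x'}_{gh}$ and projecting onto squared norm $\varrho$ leaves $m_a(z',\ell)\ket{\{a\}}$. For $z'=z$, let $\phi$ be the indicator of coupling $\ell$ with both attributes equal to $x$. Then $m_a(z,\ell)$ is the eigenvalue of $\Delta_\phi$ minus $\sum_{\varrho'\ne\varrho}m_a((x,\varrho'),\ell)$. So every profile entry is available as a diagonal operator of cost $O(n^2)$.

To change the anchor, apply $E^x_{gh}$ to $\sum_v\ket{\{a,v\}}$ and project onto squared norm $\varrho'$. This gives $\sum_v\ket{\{v\}}+[z=z']\,m_a(z,\ell)\ket{\{a\}}$, and the last term can be subtracted.

Starting from $E^x_{hg}\ket0$ projected onto squared norm $\varrho$, and ending with $\bra0E_{gh}$, we obtain the moments $\sum_{(a,b)}\phi(m_a)\psi(m_b)$ over the pairs with $(z_a,z_b,J_{ab})=(z,z',\ell)$. Their cost is $O(n^2(1+\deg\phi+\deg\psi))$. For $C$ large enough, they are common up to total degree $2\log_2(2n^2)$.

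\emph{Step 4: geometry.} Place both registers in one plane. If $p_a\ne0$, the data $(z',\ell)$ fix a position up to reflection in $\R p_a$, so the entries of $m_a$ are at most $2$.

Among all linearly independent pairs in the two registers, choose $(a,b)$ with the least angle, say in $G$. Lemma~\ref{lem:halving} gives a pair in $G'$ with the same $(z_a,z_b,J_{ab})$ and the same profiles. After aligning the pairs, each $\nu_x$ is odd under the reflections in $\R p_a$ and $\R p_b$. It vanishes in the open sector between $p_a$ and $p_b$, by minimality of the angle. Lemma~\ref{lem:mirrors}, with bounding planes perpendicular to the plane of the registers, gives $\nu_x=0$.

If there is no independent pair, both registers are collinear. The same moment argument then matches a single node $a$ with $p_a\ne0$, and its profile determines every position.
\end{proof}

\subsection{Universality of the Kernel}

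Let $\mathcal X$ be the space of congruence classes of registers with at most $n$ nodes, distances at least $d_{\min}>0$, norms $|p_v|\le R$, and attributes in a fixed compact set. In case (b), restrict to planar registers. This is a finite union of quotients of compact sets by compact groups, hence a compact metric space.

\begin{theorem}\label{thm:universal}
Take the encoding and depth of Theorem~\ref{thm:complete}(a) or (b), and let $M=2n(d+3)+1$. Draw $\theta_1,\dots,\theta_M$ independently from any probability density. With probability one:
\begin{enumerate}
\item[(i)] For all registers with at most $n$ nodes (planar in case (b)), $K(G,G')=1$ if and only if $G$ and $G'$ are congruent. In case (a), the $M$ numbers $f_G(\theta_k)$ already determine $G$ up to congruence.
\item[(ii)] The reproducing kernel Hilbert space of $K$ is dense in $C(\mathcal X)$.
\end{enumerate}
\end{theorem}

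\begin{proof}
For (i) we use the dimension argument of Sontag \cite{sontag} and Amir et al.\ \cite{amir}. Fix the two sizes. Pairs of registers are parametrized by points $\zeta$ in an open subset of $\R^{D_0}$, with $D_0\le2n(d+3)<M$. Let $F(\zeta,\theta)$ be the difference of the two statistics in Theorem~\ref{thm:complete}. It is jointly real-analytic.

If $\zeta$ is a non-congruent pair, then $F(\zeta,\cdot)\not\equiv0$. At each of its zeros there is therefore a multi-index $\mu$ with $\partial_\theta^\mu F=0$ and $\nabla_\theta\partial_\theta^\mu F\ne0$. For fixed $\mu_1,\dots,\mu_M$, imposing these conditions at $\theta_1,\dots,\theta_M$ defines a submanifold of codimension $M$ in the space of tuples $(\zeta,\theta_1,\dots,\theta_M)$. Its dimension is $D_0+qM-M<qM$, so its projection to $\R^{qM}$ has measure zero.

Take the countable union over multi-indices and sizes. Outside this null set, every non-congruent pair is separated by some $\theta_k$, and then $K<1$. Congruent registers clearly give $K=1$.

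For (ii), let $\Phi(P)\in L^2([0,1]^2)$ be the indicator of $\{(s,u):u\le P([0,s])\}$. Then $\|\Phi(P)-\Phi(Q)\|^2=W_1(P,Q)$. Hence
\[
K(G,G')=e^{-\gamma\|\Psi(G)-\Psi(G')\|^2},\qquad\Psi(G)=\bigoplus_k\sqrt{\omega_k}\,\Phi(P^G_{\theta_k}).
\]
The map $\Psi$ is continuous, and it is injective on $\mathcal X$ by (i). By \cite[Theorem~2.2]{christmann}, such a Gaussian kernel is universal whenever $\Psi$ is a continuous injection of a compact metric space into a separable Hilbert space.
\end{proof}

In case (a), the number of real features is optimal up to a factor that tends to $2$. Near a generic register with $n\ge3$ nodes, congruence classes form a manifold of dimension $n(d+3)-6$. By invariance of domain, every continuous complete feature vector needs at least this many coordinates.

\subsection{Comparison with Classical Baselines}

There are non-congruent finite subsets of $\R^3$ that the WL test on the complete distance graph does not separate \cite{pozdnyakov,dellerose}. Our auxiliary features do not help that test, because $\kappa_v$ and $|p_v|^2$ are determined by the colouring from its first round \cite{dellerose}. By Theorem~\ref{thm:universal}, the kernel \eqref{eq:kernel} separates these sets. It is therefore strictly more discriminating than this test, and than the message-passing networks bounded by it.

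The two-dimensional WL test is also complete in $\R^3$ \cite{dellerose}, and it runs in polynomial time. Our kernel reaches the same separating power through a single global observable.

\section{Related Work}

The three-level encoding and the Wasserstein aggregation are due to Padovani, Di Pierro and Daffara \cite{padovani}, who extend the QEK of \cite{henry,albrecht}. They note that the encoding controls the population available for excitation. Proposition~\ref{prop:single} shows that it does nothing else. Djellabi, Hecker and Acheche \cite{djellabi} relate a site-resolved correlation kernel to a generalized-distance WL refinement.

The closest separation theorem is that of Djellabi and Henry \cite{djellabihenry}. It uses site-resolved occupations and a Haar-random initial state in the automorphism-invariant subspace of each graph. As they point out, it does not cover the all-ground initial state. Other results use site-resolved samples \cite{beasley}, the sorted list of output probabilities \cite{quic}, or many qubits per node \cite{mernyei}. For two-level circuits on abstract graphs, completeness of the mean energy was conjectured by Szegedy \cite{szegedy}, and completeness of the Hamming weight distribution by Beasley and Montanaro \cite{beasley}. Theorem~\ref{thm:complete} proves analogous statements for three-level van der Waals registers. It does not settle those conjectures.

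Several ingredients are borrowed. Repeated encoding is data re-uploading \cite{perez}, and isolating transitions by their phases is standard in nonlinear spectroscopy \cite{mukamel}. The use of the centroid and of an empty cone comes from \cite{dellerose}. Lemma~\ref{lem:halving} is a standard argument, akin to the logarithmic reconstruction bounds of \cite{alon}. Complete classical networks for point clouds appear in \cite{hordan,dym}. The new step is to extract anchor profiles from the collective response of identical atoms, without addressing any atom by its index.

\section{Conclusion}

Alternating Raman and Rydberg pulses turns the three-level quantum evolution kernel into a complete and universal kernel on attributed registers. A single encoding followed by Rydberg pulses cannot do this through its excitation distribution. Each shot contributes only its number of excitations, so no correlation matrix is formed. The auxiliary features cost $O(n^2)$ operations once per graph.

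The guarantees have limits. They assume unitary evolution and exact probabilities. By compactness, registers at a fixed distance in $\mathcal X$ are separated by a positive margin, but we give no explicit bound on this margin, and hence none on the number of shots. The depth constants are not optimized and are too large for current coherence times. Different layouts of one abstract graph are also separated, so the kernel is not a graph isomorphism test. It remains open whether the auxiliary features can be dropped in three dimensions, and whether three levels suffice for arbitrary coupling matrices.

\end{document}
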